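\documentclass{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsmath,mathtools}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cW}{\mathcal W}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cU}{\mathcal U}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\ba}{\mathbf a}
\newcommand{\be}{\mathbf e}
\newcommand{\eps}{\varepsilon}
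\newcommand{\dd}{\,\mathrm d}
\newcommand{\tn}[1]{\left|#1\right|_{\T}}
\DeclareMathOperator{\dist}{d}

\title[Total non-selection in the zero-noise limit]{Total Non-Selection of Lagrangian Trajectories in the Zero-Noise Limit, up to the Osgood Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $d\geq2$ and every concave modulus of continuity violating the Osgood condition, we construct a divergence-free drift on $\T^d$ with this modulus for which the zero-noise limit selects nothing. From \emph{every} initial point, every point of the torus is an almost sure limit of the solution at time $1$ along some vanishing sequence of noise intensities, and every probability measure is a limit in law. The additive noise only needs to be c\`adl\`ag, with atomless increments in one coordinate, and a single drift serves all fractional Brownian motions and all isotropic stable processes. The regularity is optimal. This strengthens a theorem of Galeati, Giovagnini and Sorella, who obtained two distinct limits for H\"older drifts outside a set of initial points of small measure.
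\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

When the ODE $\dot x_t=u(t,x_t)$ has several solutions, one may hope to single out some of them by adding a noise and letting its intensity vanish. On the torus $\T^d=\R^d/\Z^d$, this amounts to studying the limit $\kappa\to0^+$ in
\begin{equation}\label{eq:SDE}
X^\kappa_t(x)=x+\int_0^t u(s,X^\kappa_s(x))\dd s+\kappa W_t,\qquad t\in[0,1].
\end{equation}
In dimension one the hope is often justified~\cite{BB}. Galeati, Giovagnini and Sorella~\cite[Thm.~1.2]{GGS} showed that it can fail for incompressible drifts in the plane. Their noise is a fractional Brownian motion (fBm) or a stable process. Given such a noise, an exponent $\alpha<1$ close enough to $1$ and $\eps>0$, they construct a divergence-free $u\in C^\alpha([0,1]\times\T^2)$ and a sequence $\kappa_n\to0$ such that $X_1^{\kappa_{2n}}(x)$ and $X_1^{\kappa_{2n+1}}(x)$ almost surely stay at distance $c_\eps>0$, for $x$ in a set of measure $1-\eps$. Along a subsequence, they converge to two distinct deterministic points.

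This leaves three questions. Can the exceptional set be removed? What is the exact regularity at which selection breaks down? How large can the set of limits be? We answer all three.

By a \emph{modulus} we mean a continuous, concave, nondecreasing function $\omega$ on $[0,\infty)$ which vanishes only at $0$. We write $u\in C^\omega$ if $|u(z)-u(z')|\leq C\omega(\dist(z,z'))$. If $\int_0^1\dd r/\omega(r)=\infty$ (Osgood's condition), $u\in C^\omega$ and $W$ is bounded, then by Bihari's inequality $X^\kappa$ converges uniformly to the unique flow of $u$. We therefore consider \emph{non-Osgood} moduli, for which
\begin{equation}\label{eq:nonOsgood}
\int_0^1\frac{\dd r}{\omega(r)}<\infty .
\end{equation}

\begin{assumption}\label{ass:noise}
The $\R^d$-valued process $W$ is c\`adl\`ag, $W_0=0$, and for all $s<t$ the law of $W^{(2)}_t-W^{(2)}_s$ has no atoms.
\end{assumption}

For continuous $u$, equation~\eqref{eq:SDE} has a solution for each path of $W$. Our estimates apply to all such solutions. Thus $X^\kappa(x)$ denotes an arbitrary choice of solution, assumed measurable whenever its law is mentioned.

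\begin{theorem}\label{thm:main}
Let $d\geq2$, let $\omega$ be a non-Osgood modulus, let $\eps\in(0,1/2)$ and let $W$ satisfy Assumption~\ref{ass:noise}. There is a divergence-free drift $u\in C^\omega([0,1]\times\T^d;\R^d)$ with the following properties.
\begin{enumerate}
\item[(a)] For all $x,y\in\T^d$ there is a deterministic sequence $\kappa_n\to0^+$ such that $X_1^{\kappa_n}(x)\to y$ almost surely.
\item[(b)] For every $x\in\T^d$ and every probability measure $\mu$ on $\T^d$ there is a sequence $\kappa_n\to0^+$ such that $Law(X_1^{\kappa_n}(x))$ converges weakly to $\mu$.
\item[(c)] Almost surely, $\liminf_{\kappa\to0^+}\dist(X_1^\kappa(x),y)=0$ simultaneously for all $x,y\in\T^d$.
\item[(d)] There is one deterministic sequence $\kappa_n\to0^+$ such that
\[
\P\Big(\liminf_{n\to\infty}\dist\big(X_1^{\kappa_{2n}}(x),X_1^{\kappa_{2n+1}}(x)\big)\geq\tfrac12-\eps\Big)=1\qquad\text{for every }x\in\T^d.
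\]
For every $x$ there are also a subsequence $(n')$ and deterministic points $y\neq y'$ such that $X_1^{\kappa_{2n'}}(x)\to y$ and $X_1^{\kappa_{2n'+1}}(x)\to y'$ almost surely.
\end{enumerate}
Moreover, one drift and one choice of the deterministic sequences work at once for all fBms with Hurst parameter $H\in(0,\infty)\setminus\N$ and all isotropic $\beta$-stable processes with $\beta\in(0,2]$.
\end{theorem}

\begin{remark}\label{rem:main}
\begin{itemize}
\item[i)] There is a dichotomy. Either $\omega$ is Osgood and every $C^\omega$ drift has a unique zero-noise limit, or some incompressible $C^\omega$ drift has all conceivable limits at time $1$, from all points. The restriction $d\geq2$ is necessary, since in dimension one divergence-free fields are constant in space.
\item[ii)] We may replace $\omega$ by its minimum with a modulus equal to $r|\log r|^2$ near $0$. Then $u\in C^\alpha$ for all $\alpha<1$, and for fBm and stable noises $X^\kappa$ is the unique stochastic flow, see~\cite[Thms.~2.1 and 2.2]{GGS}. By Fubini's theorem, part (d) then contains \cite[Thm.~1.2]{GGS}, with no exceptional set.
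\item[iii)] No Markov property, self-similarity, moment bound or roughness of $W$ is used. For instance, $W_t=t\Xi$ is allowed for any random vector $\Xi$ with a density.
\item[iv)] For $d=2$ the drift is smooth on $(0,1)\times\T^2$. It depends on time, and we do not treat autonomous drifts.
\end{itemize}
\end{remark}

The construction also has a consequence for the advection-diffusion equation
\begin{equation}\label{eq:PDE}
\partial_t\rho^\kappa+\bar u\cdot\nabla\rho^\kappa=-\kappa^\beta|\nabla|^\beta\rho^\kappa,\qquad \rho^\kappa_0(x)=\cos(2\pi x_1).
\end{equation}

\begin{corollary}\label{cor:PDE}
Let $\omega$ be a non-Osgood modulus and $\eps\in(0,1/2)$. There is a divergence-free $\bar u\in C^\omega([0,1]\times\T^2;\R^2)$ such that, for every $\beta\in(0,2]$ and $\vartheta\in\T$, some sequence $\kappa_q\to0^+$ satisfies
\[
\limsup_{q\to\infty}\big\|\rho_1^{\kappa_q}-\cos\big(2\pi(x_1-\vartheta)\big)\big\|_{L^2}\leq\eps .
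\]
In particular, vanishing diffusivity does not select a unique solution of the transport equation.
\end{corollary}

Unlike \cite[Cor.~1.5]{GGS}, which concerns H\"older drifts, this only shows that the dissipated energy is small, and not that it tends to zero.

\subsection{Main ideas of the proof}

On $[0,1/2]$ the drift is an \emph{amplifier}. It consists of infinitely many levels accumulating at $t=0$, and it turns a displacement of size $\ell_q$ at level $q$ into a macroscopic one. As in~\cite{CCS,GGS}, consecutive levels are joined by a rapidly oscillating shear. A noise of suitable intensity averages this shear out, and so disconnects all finer levels. Four further ingredients are needed.

\emph{A cascade without loss.} A general non-Osgood modulus allows only a bounded Lipschitz cost for each dyadic scale, and only very narrow gaps between scales. Between two gaps we therefore run a version of the Peano snake of Alberti, Crippa and Mazzucato~\cite{ACM}. It fills almost the whole area, and in $N$ steps it amplifies errors by at most $C5^N$, which is the ratio of the scales up to a constant. Hence the width of a gap can be fixed \emph{before} the scale at which the gap is placed.

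\emph{A selector.} A shear acting for a very short time, minus the same shear acting for a longer time, has no effect when the noise is very small or very large. For intermediate intensities only the short one survives. Superposing such pairs, we make the value of $\kappa$ prescribe the law of the displacement at level $q$, whatever the initial point.

\emph{Sorting.} At each level we rearrange small cells according to their actual final position. This keeps the regions missed by the snakes from producing exceptional initial points.

\emph{A crossing argument.} The points that can be reached at time $1/2$ approximate a long horizontal path. On $[1/2,1]$ we run the amplifier backwards, with the coordinates exchanged. The resulting map collapses long vertical paths, so it sends every long horizontal path onto the torus.

\subsection{Relations with existing literature}

Positive selection results, after~\cite{BB}, include~\cite{FH} for stable noise and~\cite{DM} for certain gradient drifts in higher dimension. For divergence-free Sobolev or $BV$ drifts the limit is the regular Lagrangian flow~\cite{DL,Amb}. Lack of selection by vanishing diffusivity for H\"older drifts is due to Colombo, Crippa and Sorella~\cite{CCS}; see also~\cite{AV,HT}. The closest work to ours is~\cite{GGS}.

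The Osgood condition was recently shown to be sharp for two related problems with divergence-free drift. Colombo and Kumar~\cite{CK} construct distinct flow maps and distinct integrable densities for every non-Osgood modulus. Liss, Luan and Tan~\cite{LLT}, improving on~\cite{DEIJ,EL}, obtain anomalous dissipation and non-uniqueness of bounded transport solutions. As in~\cite{LLT}, we spend a time of order $\varrho/\omega(\varrho)$ at scale $\varrho$. The theorems of~\cite{CK,LLT} do not assert that different vanishing sequences lead to different limits.

For drifts which are singular only at the initial time, the vanishing diffusivity limit is unique~\cite{MPS}, and Brownian noise selects the unique incompressible measure on integral curves~\cite{Pit}; see also~\cite{Pit2}. That measure describes the laws integrated over the initial point. Our amplifier is singular only at $t=0$, and estimate~\eqref{eq:colour-noisy} below shows that the laws need not converge for any fixed initial point.

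\subsection{Structure of the paper}
Section~\ref{sec:noise} describes the families of noises that can be treated simultaneously, and Section~\ref{sec:osc} builds the selector. The amplifier is constructed in Section~\ref{sec:field} and analysed in the presence of noise in Section~\ref{sec:stab}. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof} and Corollary~\ref{cor:PDE} in Section~\ref{sec:PDE}.

\subsection{Notation}
We identify fields on the torus with periodic fields and lift trajectories to $\R^d$. We write $\tn{y}$ for the distance from $y$ to $\Z$, $\|\cdot\|$ for supremum norms, and $Z=W^{(2)}$. A \emph{bump} in an interval is a smooth nonnegative function of integral $1$, compactly supported in its interior. If $v$ is smooth with flow $\phi$, and $Y$ solves~\eqref{eq:SDE} with drift $v$ and a bounded path $B$ in place of $W$, then Gr\"onwall's lemma gives
\begin{equation}\label{eq:gronwall}
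|Y_t-\phi_{s,t}(z)|\leq\big(|Y_s-z|+2\kappa\|B\|\big)\exp\int_s^t\|Dv(r)\|\dd r.
\end{equation}

\section{Uniform families of stochastic processes}\label{sec:noise}

A bounded nonnegative sequence is \emph{negligible} if its Ces\`aro means tend to $0$. Finitely many negligible sequences are simultaneously as small as we wish at arbitrarily large indices, because their sum is negligible.

\begin{definition}
A family $\cW$ of c\`adl\`ag processes starting from $0$ is \emph{uniform} if:
\begin{enumerate}
\item[(U1)] $\sup_{W\in\cW}\P(\|W\|>R)\to0$ as $R\to\infty$;
\item[(U2)] $\sup_{W\in\cW}\P(\sup_{s\in[t,t+h]}|W_s-W_t|>\delta)\to0$ as $h\to0^+$, for all $t<1$ and $\delta>0$;
\item[(U3)] there is a Borel function $\varphi$ with values in $[0,1]$ such that $|\E e^{2\pi i\xi(Z_t-Z_s)}|\leq\varphi(s,t,\xi)$ for all $W\in\cW$, and $(\varphi(s,t,m\xi))_{m\geq1}$ is negligible for all $s\neq t$ and $\xi>0$.
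\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:uniform}
A single process satisfying Assumption~\ref{ass:noise} forms a uniform family. The class of all fBms and all isotropic stable processes is an increasing union of a sequence of uniform families.
\end{lemma}

\begin{proof}
For one process, (U1) and (U2) hold because the paths are c\`adl\`ag. The law of $\xi(Z_t-Z_s)$ modulo $1$ has no atoms, so its Fourier coefficients are negligible in modulus by Wiener's theorem~\cite[Ch.~I]{Katz}. This is (U3).

Let $H$ range over a compact subset of $(0,\infty)\setminus\N$. Then (U1) and (U2) follow from Kolmogorov's criterion and the relation $W^{H+1}_t=\int_0^tW^H_s\dd s$. The variance of $Z_t-Z_s$ is continuous in $(H,s,t)$, and it is positive for $s\neq t$ by local nondeterminism, see~\cite[Sec.~2.1]{GGS}. This gives a Gaussian majorant in (U3).

Let $\beta\in[1/q,2]$. The characteristic function of $W_t-W_s$ is $\exp(-|t-s||\xi|^\beta)$. This gives (U3), and shows that the laws of $W_1$ form a tight family. Self-similarity and L\'evy's maximal inequality give (U1) and (U2). Finally, finite unions of uniform families are uniform.
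\end{proof}

From now on we fix uniform families $\cW_1\subset\cW_2\subset\dots$. We construct one drift which works for all $W\in\bigcup_q\cW_q$.

\section{Stochastic estimates for oscillating shears}\label{sec:osc}

In this section $\cW$ is a uniform family. A \emph{profile} is a smooth function $\T\to\R$ of mean zero.

\begin{lemma}\label{lem:average}
Let $f$ be a profile, $\eta$ a bump in $[0,1]$, $\xi>0$ and $t^*\in(0,1)$. The sequences
\begin{align*}
\alpha_m[f,\eta,\xi]&:=\sup_{W\in\cW}\E\sup_{y\in\R}\Big|\int\eta(t)f(y+m\xi Z_t)\dd t\Big|,\\
\Delta_m&:=\sup_{W\in\cW}\ \sup_{J\subset\T\text{ arc}}\big|\P(mZ_{t^*}\in J)-|J|\big|
\end{align*}
are negligible.
\end{lemma}

\begin{proof}
Expand $f$ in Fourier series and compute the second moment of each term. This gives
\[
\alpha_m\leq\sum_{l\neq0}|\hat f(l)|\Big(\iint\eta(s)\eta(t)\varphi(s,t,m|l|\xi)\dd s\dd t\Big)^{1/2}.
\]
The Ces\`aro means tend to $0$ by Jensen's inequality and dominated convergence. The Erd\H os--Tur\'an inequality~\cite[Ch.~2]{KN} gives $\Delta_m\leq C(L^{-1}+\sum_{l=1}^L\varphi(0,t^*,ml))$ for every $L\geq1$, which proves the second claim.
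\end{proof}

\begin{lemma}[Selector]\label{lem:selector}
Let $I\subset(0,1)$ be an interval with midpoint $t^*$, let $f_1,\dots,f_p$ be profiles and let $\delta>0$. There are a smooth function $h$ on $I\times\T$, compactly supported in time, with
\begin{equation}\label{eq:hzero}
\int_Ih(t,y)\dd t=0\qquad\text{for all }y,
\end{equation}
positive integers $m_j$ and numbers $\xi_j\in(0,1)$, such that for every $W\in\cW$:
\begin{enumerate}
\item[(i)] $\big|\P(m_j\xi_jZ_{t^*}\in J)-|J|\big|\leq\delta$ for every $j$ and every arc $J\subset\T$;
\item[(ii)] outside an event of probability at most $\delta$, for all $j$, $\xi\in\{\xi_j,2\xi_j\}$ and $y\in\R$,
\[
\xi\|W\|\leq\delta,\qquad\Big|\int_Ih(t,y+\xi Z_t)\dd t-f_j\big(m_j(y+\xi Z_{t^*})\big)\Big|\leq\delta .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\delta'=\delta/(4p^2)$, fix a bump $\eta$ in $I$, and choose $R$ with $\P(\|W\|>R)\leq\delta'$ on $\cW$. For each $j$, Lemma~\ref{lem:average} gives a positive integer $\nu_j$ with
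\begin{equation}\label{eq:own}
\Delta_{\nu_j}\leq\delta,\qquad\alpha_{\nu_j}[f_j,\eta,1]+\alpha_{\nu_j}[f_j,\eta,2]\leq\delta'^2 .
\end{equation}
By (U2) there is a bump $\eta_j$, supported in a short interval to the right of $t^*$, such that with probability at least $1-\delta'$
\begin{equation}\label{eq:short}
2\nu_j\|f_j'\|\,|Z_t-Z_{t^*}|\leq\delta'\qquad\text{on the support of }\eta_j .
\end{equation}
Now choose $m_1,\dots,m_p$ in turn, and set $\xi_j=\nu_j/m_j$. By Lemma~\ref{lem:average} we can take $m_j$ so that $\xi_j<1$, $2\xi_jR\leq\delta$ and, for all $i<j$,
\begin{gather}
2\xi_jR\,m_i\|f_i'\|\leq\delta',\label{eq:earlier}\\
\alpha_{m_j}[f_j,\eta,\xi]+\alpha_{m_j}[f_j,\eta_j,\xi]\leq\delta'^2\qquad\text{for }\xi\in\{\xi_i,2\xi_i\}.\label{eq:later}
\end{gather}
Define $h(t,y)=\sum_i(\eta_i(t)-\eta(t))f_i(m_iy)$. Then \eqref{eq:hzero} and (i) hold.

By Markov's inequality, after discarding at most $4p^2$ events of probability at most $\delta'$, we may assume that $\|W\|\leq R$, that \eqref{eq:short} holds, and that the suprema whose expectations appear in \eqref{eq:own} and \eqref{eq:later} are at most $\delta'$. Let $\xi\in\{\xi_j,2\xi_j\}$ and consider the $i$-th term of $\int h(t,y+\xi Z_t)\dd t$. If $i<j$, it is at most $2\delta'$ in absolute value, by~\eqref{eq:earlier} and $\int(\eta_i-\eta)=0$. If $i>j$, the same bound follows from~\eqref{eq:later}. If $i=j$, it is within $2\delta'$ of $f_j(m_j(y+\xi Z_{t^*}))$, by \eqref{eq:own} and \eqref{eq:short}. Summing gives (ii).
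\end{proof}

\section{The vector field $v$}\label{sec:field}

We now construct the amplifier, a field $v$ on $[0,1/2]\times\T^2$.

\subsection{Tubes and the Peano snake}

Let $\sQ=[0,1]^2$, $\theta\in(0,10^{-3})$, $w=(1-\theta)/2$ and $\Sigma=[0,1]\times[-w,w]$. An embedding is \emph{area-preserving} if it is smooth, with Jacobian $1$, on a neighbourhood of its domain. A \emph{tube} is an area-preserving embedding $\Sigma\to\sQ$ which meets $\partial\sQ$ exactly at its two ends $s\in\{0,1\}$, transversally and away from the corners. It separates $\sQ$ into a left and a right region. We use the following standard fact.

\begin{lemma}\label{lem:moser}
In each of the following cases there is a smooth divergence-free field, compactly supported in $(0,1)\times\operatorname{int}\sQ$, whose time-one map $T$ is as stated.
\begin{enumerate}
\item[(i)] $F$ is an area-preserving embedding into $\operatorname{int}\sQ$ of finitely many disjoint closed squares contained in $\operatorname{int}\sQ$, and $T=F$ on these squares.
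\item[(ii)] $E,E'$ are tubes which agree near their ends and whose left regions have the same area, and $T\circ E=E'$.
\end{enumerate}
\end{lemma}

\begin{proof}
The disc, Schoenflies and isotopy extension theorems (see~\cite[Ch.~8]{Hirsch}) give a compactly supported diffeomorphism of $\operatorname{int}\sQ$ with the required property near the squares, or near the tube. It preserves the total area of each component of the complement. By Moser's theorem~\cite{Moser}, two area forms on a connected surface which agree outside a compact set and have the same integral are related by a compactly supported diffeomorphism. Applying this on each component, we obtain an area-preserving $T$. By Smale's theorem~\cite{Smale}, $T$ is joined to the identity by a smooth compactly supported isotopy. Moser's construction, with time as a parameter, makes the isotopy area-preserving without changing its endpoints.
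\end{proof}

A \emph{type} is an ordered pair of distinct sides of $\sQ$, called entry and exit. A \emph{tile of generation $k$} is a closed square $Q=z_Q+5^{-k}\sQ$ with $z_Q\in5^{-k}\Z^2$. The next lemma adapts the Peano snake of~\cite{ACM}. What matters for us is that the tube has area close to $1$ and that (iii) holds.

\begin{lemma}\label{lem:snake}
There are a constant $C_\theta\geq1$, a tube $E_\tau$ for each type $\tau$, a $\Z^2$-periodic assignment of a type $\tau(Q)$ to each tile, and smooth divergence-free fields $V_k$, $k\geq1$, compactly supported in $(0,1)\times\T^2$, with the following properties. Let $T_k$ be the time-one map of $V_k$. For $Q$ of generation $N$, put $E_Q=z_Q+5^{-N}E_{\tau(Q)}$.
\begin{enumerate}
\item[(i)] $\|V_k\|+\|\partial_tV_k\|\leq C_\theta5^{-k}$ and $\|DV_k\|\leq C_\theta$.
\item[(ii)] There is $p_Q\in\R^2$ such that $T_1\circ\dots\circ T_N(E_Q(s,n))=p_Q+(25^{-N}s,n)$ for $(s,n)\in\Sigma$.
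\item[(iii)] Let $z=E_Q(s,n)$ with $|n|\leq\frac12-\theta$, and let $C_\theta5^N\delta\leq1$. If $|z_N-z|\leq\delta$ and $|z_{k-1}-T_k(z_k)|\leq\delta$ for $1\leq k\leq N$, then
\[
|z_0-T_1\circ\dots\circ T_N(z)|\leq C_\theta5^N\delta .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{Step 1: model tubes.} Let $o_-,o_+$ be the midpoints of the entry and exit sides. Let $\nu_-$ be the inner normal at $o_-$, $\nu_+$ the outer normal at $o_+$, and $\perp$ the rotation by $\pi/2$. We choose $E_\tau$ so that both of its regions have area $\theta/2$ and
\[
E_\tau(s,n)=o_-+s\nu_-+n\nu_-^\perp\ \text{ near }s=0,\qquad E_\tau(s,n)=o_++(s-1)\nu_++n\nu_+^\perp\ \text{ near }s=1.
\]
For opposite sides take the affine map. For adjacent sides, start with any embedding that has these ends and otherwise lies in $\operatorname{int}\sQ$. Choose an area form which is standard near $\partial\sQ$, equals the image of $\dd s\dd n$ near the embedded strip, and gives mass $\theta/2$ to each region. Then compose with a diffeomorphism, equal to the identity near $\partial\sQ$, which carries this form to the standard one.

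\textbf{Step 2: refinement.} Divide $\sQ$ into $25$ equal squares. For the types left-to-right and left-to-top, visit them in the respective orders
\[
\begin{matrix}3&4&15&16&17\\2&5&14&19&18\\1&6&13&20&25\\8&7&12&21&24\\9&10&11&22&23\end{matrix}
\qquad\qquad\qquad
\begin{matrix}3&4&25&24&23\\2&5&18&19&22\\1&6&17&20&21\\8&7&16&15&14\\9&10&11&12&13\end{matrix}
\]
and use the symmetries of the square for the other types. Each small square $Q_j$, $0\leq j<25$, inherits a type. Put $E'_\tau(s,n)=E_{Q_j}(25s-j,n)$ for $25s\in[j,j+1]$. The pieces join smoothly and have Jacobian $1$, so $E'_\tau$ is a tube. Its left region is made of the $25$ small left regions, and so has area $\theta/2$. Near $s=0$ it equals $o_-+5s\nu_-+\frac n5\nu_-^\perp$, and similarly near $s=1$.

\textbf{Step 3: from $E_\tau$ to $E'_\tau$.} Around $o_\pm$ use the coordinates $o_\pm+s\nu_\pm+n\nu_\pm^\perp$. Consider the field $(\partial_n\psi,-\partial_s\psi)$, where $\psi=(\log5)\,sn\,\chi_1(s)\chi_2(n)$. Here $\chi_1=1$ near $0$ and is supported in $|s|<\theta/8$, while $\chi_2=1$ near $[-w,w]$ and is supported in $|n|<\frac12-\theta/8$. The two supports are disjoint and the field is tangent to $\partial\sQ$. Its time-one map $H$ is $(s,n)\mapsto(5s,n/5)$ near the ends of the tube. Thus $H\circ E_\tau$ and $E'_\tau$ satisfy the hypotheses of Lemma~\ref{lem:moser}(ii). We run the field above, multiplied by a fixed bump, during $[0,1/2]$, and the field of that lemma during $[1/2,1]$. This gives a field $U_\tau$ on $\sQ$ which carries $E_\tau$ to $E'_\tau$.

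\textbf{Step 4: conclusion.} Give all unit squares the type left-to-right, and define the types of later generations by Step 2. On each tile $Q$ of generation $k-1$, let $V_k$ be the time reversal of the rescaled field $U_{\tau(Q)}$. Along a side crossed by the tube, the two adjacent tiles use the same stream function. Near the other sides the fields vanish. Hence $V_k$ is smooth and (i) holds.

In a row of unit squares, the tiles of generation $k$ form a chain $(Q_j)_{j\in\Z}$. Put $\cE_k(s,n)=E_{Q_j}(25^ks-j,n)$ for $25^ks\in[j,j+1]$. Then $\cE_0$ is a translation and $T_k\circ\cE_k=\cE_{k-1}$, which gives (ii).

There are finitely many models, and they join smoothly. By the inverse function theorem there is therefore a constant $C$, depending only on $\theta$, with this property: if $|n|\leq w-\theta/4$ and $5^k\delta$ is small enough in terms of $\theta$, then every point within $\delta$ of $\cE_k(s,n)$ equals $\cE_k(s',n')$ with $|s'-s|+|n'-n|\leq C5^k\delta$. Apply this for $k=N,\dots,0$. We find $z_k=\cE_k(s_k,n_k)$, where the labels $(s_k,n_k)$ differ from those of $z$ by at most $2C5^N\delta$. For $C_\theta$ large this is at most $\theta/4$, so the induction continues down to $k=0$ and proves (iii).
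\end{proof}

\subsection{Choice of parameters and construction of the field}\label{sec:construction}

Set $\be=(1,1)$ and $\zeta(x)=x_2-x_1$, so that $\zeta(\be)=0$. Fix $\theta_0\in(0,10^{-3})$ and put
\[
\theta_q=2^{-q}\theta_0,\qquad C_q=C_{\theta_q},\qquad t_q=2^{-q-2}.
\]
For $q\geq1$ split $[t_q,t_{q-1}]$ into three consecutive intervals $I_q^1,I_q^2,I_q^3$ of equal length. Let $t_q^*$ be the midpoint and $s_q$ the right endpoint of $I_q^1$. Put $I_0^1=[1/4,1/2]$. For $q\geq0$ fix a bump $\eta_q$ in $I_q^1$ and a profile $g_q$ with $|g_q|\leq1/2$ and $g_q(y)=y$ for $|y|\leq\frac12-\theta_q$.

Concavity and monotonicity of $\omega$ give $\min\{r,\varrho\}\leq\omega(r)\varrho/\omega(\varrho)$. Hence, for any field $F$,
\begin{equation}\label{eq:modulus}
\|F\|\leq A\varrho,\quad\|DF\|\leq A\quad\Longrightarrow\quad|F(x)-F(x')|\leq\frac{2A\varrho}{\omega(\varrho)}\,\omega(|x-x'|).
\end{equation}
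Define the nondecreasing functions $\sigma(\varrho)=\varrho/\omega(\varrho)+\sqrt\varrho$ and $\bar\sigma(r)=\sum_{k\geq1}\sigma(5^{-k}r)$. By~\eqref{eq:nonOsgood},
\[
\bar\sigma(r)\leq\frac54\int_0^r\frac{\dd\varrho}{\omega(\varrho)}+\sqrt r\longrightarrow0\qquad\text{as }r\to0 .
\]
In particular $\varrho/\omega(\varrho)\to0$ as $\varrho\to0$.

We shall choose positive integers $M_q,N_q,K_q$, with $M_0$ even and $K_0=1$. They determine the scales
\[
\ell_0=2,\qquad r_{q+1}=\ell_q/M_q\quad(q\geq0),\qquad 4\ell_q=5^{-N_q}r_q\quad(q\geq1).
\]
For $q\geq1$ the numbers $1/r_q$ and $1/\ell_q$ are integers, so all fields below are periodic. We always require
\begin{equation}\label{eq:time}
C_{q+1}\,\bar\sigma(2/M_q)\leq|I^3_{q+1}| .
\end{equation}

The \emph{tiles of level $q$} are the squares of the grid $4\ell_q\Z^2$. They are the tiles of generation $N_q$ in Lemma~\ref{lem:snake}, with $\theta=\theta_q$, scaled by $r_q$. We keep the notation $z_Q,\tau(Q),E_Q,p_Q$ for the scaled objects. The \emph{cells} of level $q$ are the squares of the grid $(\ell_q/K_q)\Z^2$. The \emph{core} of a cell is the set of its points at distance at least $\theta_q\ell_q/K_q$ from its boundary. The cell with lower left corner $(i,j)\ell_q/K_q$, and its core, have \emph{class} $i$ modulo $K_q$.

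\smallskip
\textbf{Level 0.} Choose $M_0$ so large that \eqref{eq:time} holds and $4C_1r_1\leq\theta_0$. On $I_0^1$ set
\[
v(t,x)=2\eta_0(t)\,g_0(\zeta(x)/r_1)\,\be .
\]

\textbf{Level $q\geq1$.} Suppose that $r_q$ is known and that $v$ is defined on $[t_{q-1},1/2]$. Let $\Theta_q$ be its flow from $t_{q-1}$ to $1/2$, and put $L_q=\exp\int_{t_{q-1}}^{1/2}\|Dv(t)\|\dd t$. The order of the following choices is essential: nothing in Steps 1--4 depends on $N_q$.

\emph{Step 1: resolution.} Choose a multiple $K_q$ of $4$ with
\begin{equation}\label{eq:K}
\theta_qK_q\geq\max\{K_{q-1},2L_q\}.
\end{equation}
Split $[-\frac12+\theta_q,\frac12-\theta_q]$ into equal consecutive intervals $J_b$, $0\leq b<K_q$, with midpoints $n_b$.

\emph{Step 2: sorting fields.} Rescale a tile to $\sQ$. Its cores of a given class have total area $(1-2\theta_q)^2/K_q$, which is less than the area $(1-2\theta_q)/K_q$ of $[0,1]\times J_b$. So they can be mapped onto disjoint rectangles in the interior of $[0,1]\times J_b$ by area-preserving affine maps. For each type $\tau$ and each permutation $\pi$ of $\{0,\dots,K_q-1\}$, Lemma~\ref{lem:moser}(i) now gives a field $U_{\tau,\pi}$ which carries all cores of class $i$ into $E_\tau([0,1]\times J_{\pi(i)})$, for every $i$. Let $D_q$ bound the $C^1$ norms of these finitely many fields.

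\emph{Step 3: selector.} Let $\cA_q=\frac1{3K_q}\Z\cap[0,4]$, and call the $q$-tuples $\ba=(a_1,\dots,a_q)\in\cA_q^q$ \emph{regimes}. Choose $\delta_q>0$ with
\begin{equation}\label{eq:delta}
\delta_q\cdot\max\big\{9K_q,\ q|\cA_q|^q,\ 2L_qC_qe^{C_q+D_q}\big\}\leq\theta_q .
\end{equation}
For each regime choose a profile $f_\ba$ such that
\begin{equation}\label{eq:profile}
f_\ba(y)=a_i+\frac y{10K_q}\qquad\text{for }y\in\cU_i:=\Big[\frac{i-1}q+\delta_q,\ \frac iq-\delta_q\Big],\quad1\leq i\leq q .
\end{equation}
The mean is corrected in the remaining intervals. Apply Lemma~\ref{lem:selector} to $\cW_q$, $I_q^1$, these profiles and $\delta_q$. We obtain $h_q$, $m_\ba$ and $\xi_\ba$. Put $\Lambda_q=\max_\ba m_\ba\|f_\ba'\|$.

\emph{Step 4: the gap.} By Lemma~\ref{lem:average} for $\cW_q$, we can choose $M_q$ satisfying \eqref{eq:time} and
\begin{equation}\label{eq:M}
\frac{4C_{q+1}}{M_q}\leq\frac{\delta_q}{1+\Lambda_q},\qquad\sum_\ba\sum_{\xi\in\{\xi_\ba,2\xi_\ba\}}\alpha_{M_q}[g_q,\eta_q,\xi]\leq\delta_q^2 .
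\end{equation}

\emph{Step 5: the field.} On $I_q^1$ set
\begin{equation}\label{eq:shear}
v(t,x)=\ell_q\Big[\eta_q(t)\,g_q\big(M_q\zeta(x)/\ell_q\big)+h_q\big(t,\zeta(x)/\ell_q\big)\Big]\be .
\end{equation}
On $I_q^2$, in each tile $Q$, let $v$ be the field $U_{\tau(Q),\pi_Q}$ rescaled to $I_q^2\times Q$. The permutations $\pi_Q$ are chosen in Lemma~\ref{lem:sorting} below.

On both intervals $v=\ell_qF(t,x/\ell_q)$, where the $C^1$ norm of $F$ is bounded independently of $N_q$ and of the permutations. In view of~\eqref{eq:modulus}, we can choose $N_q$ so large that $25^{-N_q}\leq1/K_q$, $\ell_q\leq\theta_q$ and, on $I_q^1\cup I_q^2$,
\begin{equation}\label{eq:N}
\|v\|\leq r_q,\qquad\|\partial_tv\|\leq1,\qquad|v(t,x)-v(t,x')|\leq2\omega(|x-x'|).
\end{equation}

Finally, split $I_q^3$ into consecutive intervals of lengths $\lambda_{N_q},\dots,\lambda_1$, with $\lambda_k$ proportional to $\sigma(5^{-k}r_q)$. On the interval $[t',t'+\lambda_k]$ with index $k$ set
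\[
v(t,x)=\frac{r_q}{\lambda_k}V_k\Big(\frac{t-t'}{\lambda_k},\frac x{r_q}\Big),
\]
where $V_k$ is given by Lemma~\ref{lem:snake} for $\theta=\theta_q$. This completes level $q$. We put $v(0,\cdot)=0$.

\begin{lemma}\label{lem:regularity}
The field $v$ is divergence-free, smooth for $t>0$, and belongs to $C^\omega([0,1/2]\times\T^2)$. Moreover,
\begin{equation}\label{eq:displacement}
\int_0^{t_0}\|v(t)\|\dd t\leq\theta_0,\qquad\int_0^{t_q}\|v(t)\|\dd t\leq\frac{\delta_q\ell_q}{1+\Lambda_q}\quad(q\geq1).
\end{equation}
\end{lemma}

\begin{proof}
Let $\varrho=5^{-k}r_q$. By \eqref{eq:time}, $\lambda_k\geq C_q\sigma(\varrho)$. On the corresponding interval,
\[
\|v\|\leq C_q\varrho/\lambda_k,\qquad\|Dv\|\leq C_q/\lambda_k,\qquad\|\partial_tv\|\leq C_q\varrho/\lambda_k^2\leq1 .
\]
By \eqref{eq:modulus}, the last two bounds in \eqref{eq:N} therefore hold on all of $(0,t_0]$. Since $v(t_q,\cdot)=0$ for all $q$, the field is Lipschitz in time up to $t=0$. As $r\leq\omega(r)/\omega(1)$ for $r\leq1$, it belongs to $C^\omega$.

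The integral of $\|v(t)\|$ is at most $C_qr_q$ on $I_q^3$, and so at most $2C_qr_q$ on $[t_q,t_{q-1}]$. By \eqref{eq:M} these bounds at least halve from one level to the next. Thus $\int_0^{t_q}\|v(t)\|\dd t\leq4C_{q+1}r_{q+1}$, which gives \eqref{eq:displacement}.
\end{proof}

\subsection{Properties of the Lagrangian flow}

Let $\Phi_q$ be the flow of $v$ from $s_q$ to $1/2$. For a tile $Q$ of level $q$, define the path
\[
\gamma_Q(n)=\Theta_q\big(p_Q+(0,r_qn)\big),\qquad|n|\leq\tfrac12-\theta_q .
\]
It does not depend on the permutations of level $q$. By Lemma~\ref{lem:snake}(ii) and \eqref{eq:K},
\begin{equation}\label{eq:core}
|\Phi_q(z)-\gamma_Q(n_{\pi_Q(i)})|\leq L_qr_q\big(25^{-N_q}+K_q^{-1}\big)\leq\theta_q
\end{equation}
for every $z$ in a core of class $i$ in $Q$. Likewise, every point of $\gamma_Q$ is within $\theta_q$ of some $\gamma_Q(n_b)$.

To choose the permutations we need a matching lemma.

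\begin{lemma}\label{lem:hall}
Let $c,c_0,\dots,c_{K-1}\in\T$. Suppose that $\tn{c_b-c-b/K}\leq\alpha$ for all but at most $\lambda K$ indices $b$. Then some permutation $\pi$ satisfies $\tn{c_{\pi(i)}-i/K}\leq\alpha+\lambda+2/K$ for all $i$.
\end{lemma}

\begin{proof}
After a cyclic relabelling, the hypothesis holds with $c=0$ and $\alpha+1/K$ in place of $\alpha$. Let $\mathcal B$ be a nonempty set of indices. The set of $i\in\Z/K\Z$ such that $\tn{c_b-i/K}\leq\alpha+1/K$ for some $b\in\mathcal B$ is nonempty, and has at least $|\mathcal B|-\lambda K$ elements. Enlarging it by $\lceil\lambda K\rceil$ steps along the cycle gives at least $|\mathcal B|$ elements. Hall's marriage theorem now applies.
\end{proof}

\begin{lemma}\label{lem:sorting}
The permutations $\pi_Q$ can be chosen, depending only on $Q$ modulo $\Z^2$, so that for every $q\geq1$ and every $z$ in a core of level $q$,
\begin{equation}\label{eq:colour}
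\tn{\frac{(\Phi_q(z)-z)_1}2-\frac{z_1}{\ell_q}}\leq\eps_q:=30\sum_{j<q}\theta_j\leq60\theta_0 .
\end{equation}
\end{lemma}

\begin{proof}
The proof is part of the induction in Section~\ref{sec:construction}. Write $K=K_q$, and let primes denote the parameters of level $q-1$, so that $\theta'=2\theta_q$. Fix a tile $Q$ and put
\[
p_b=p_Q+(0,r_qn_b),\qquad\phi_b=\zeta(p_Q)/r_q+n_b,\qquad c_b=\tfrac12\big(\gamma_Q(n_b)-z_Q\big)_1\bmod1 .
\]
The points $\phi_b$ are $\frac1{2K}$-separated in $\T$, and $|n_b+\frac12-\frac bK|\leq\theta'$. The point $p_b$ is the image of a point of $Q$ under the flow on $I_q^3$, so $|p_b-z_Q|\leq2C_qr_q$. By \eqref{eq:hzero}, the flow on $I^1_{q-1}$ maps $p_b$ to
\[
\tilde p_b=p_b+\ell'g_{q-1}(\phi_b)\be .
\]

Suppose that $q\geq2$. Call $\phi\in\T$ bad if $\tn{\phi-1/2}<\theta'$, or if $p_Q+\ell'\phi\be$ is closer than $2\theta'\ell'/K'$ to a grid line of the cells of level $q-1$. The bad set consists of $2K'+1$ arcs of total length at most $10\theta'$. By \eqref{eq:K}, at most $20\theta'K+2K'+1\leq23\theta'K$ of the $\phi_b$ are bad.

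For the remaining indices,
\[
\tilde p_b\in p_Q+\ell'\phi_b\be+(0,r_qn_b)+\ell'\Z^2 .
\]
Since $r_q\leq\delta'\ell'\leq\theta'\ell'/K'$, the point $\tilde p_b$ lies in a core of level $q-1$. Also $\gamma_Q(n_b)=\Phi_{q-1}(\tilde p_b)$ and $|\tilde p_b-z_Q|\leq2\ell'\leq2\theta'$. The inductive hypothesis \eqref{eq:colour} therefore gives
\begin{equation}\label{eq:presort}
\tn{c_b-c-b/K}\leq\eps_{q-1}+3\theta',
\end{equation}
with $c=(p_Q)_1/\ell'+\zeta(p_Q)/r_q-1/2$.

If $q=1$, then $\gamma_Q(n_b)=p_b+2g_0(\phi_b)\be$ and $|p_b-z_Q|\leq\theta_0$. Thus \eqref{eq:presort} holds, with $\eps_0=0$ and $c=\zeta(p_Q)/r_1-1/2$, whenever $\tn{\phi_b-1/2}\geq\theta_0$. Again there are at most $23\theta'K$ exceptions.

In both cases Lemma~\ref{lem:hall} gives a permutation $\pi_Q$ with
\begin{equation}\label{eq:sorted}
\tn{c_{\pi_Q(i)}-i/K}\leq\eps_{q-1}+27\theta'\qquad\text{for \emph{all} }i.
\end{equation}
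The $c_b$ depend only on $Q$ modulo $\Z^2$, so the choice can be made periodic. If $z$ lies in a core of class $i$ in $Q$, then $|z-z_Q|\leq8\theta_q$ and $\tn{z_1/\ell_q-i/K}\leq\theta_q$. Combining these bounds with \eqref{eq:core} and \eqref{eq:sorted} proves \eqref{eq:colour}.
\end{proof}

\begin{lemma}\label{lem:paths}
For every tile $Q$ of level $q$, the path $\gamma_Q$ lies in $\Phi_q(Q)$. Along it, the oscillation of $x_1$ is at least $3/2$ and the oscillation of $\zeta$ is at most $1/4$.
\end{lemma}

\begin{proof}
The flow on $I_q^2$ preserves $Q$, and the flow on $I_q^3$ maps $E_Q(0,n)\in Q$ to $p_Q+(0,r_qn)$. This is the first claim. The values of $\frac12(\gamma_Q-z_Q)_1$ form an interval, which is $61\theta_0$-dense modulo $1$ by \eqref{eq:sorted}. Its length is therefore at least $1-122\theta_0\geq3/4$. Finally, the flow on $I_0^1$ preserves $\zeta$. By \eqref{eq:displacement}, the oscillation of $\zeta$ on $\Phi_q(Q)$ is at most $8\ell_q+4\theta_0\leq1/4$.
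\end{proof}

\section{Quantitative stability between noisy and deterministic flows}\label{sec:stab}

Fix $q\geq1$ and $W\in\cW_q$. In this section we drop the index $q$ from $\ell,K,\theta,\delta,t^*$. Put
\[
B=(W^{(1)},W^{(1)}+W^{(2)}),\qquad\text{so that}\quad\zeta(B)=Z,\quad\|B\|\leq2\|W\|.
\]
Let $Y^\kappa(x)$ be any solution of $Y_t=x+\int_0^tv(s,Y_s)\dd s+\kappa B_t$ on $[0,1/2]$, with $x\in\R^2$.

Let $G_q$ be the event on which the conclusion of Lemma~\ref{lem:selector}(ii) holds and, for all regimes $\ba$ and $\xi\in\{\xi_\ba,2\xi_\ba\}$,
\begin{equation}\label{eq:G}
\sup_y\Big|\int\eta_q(t)g_q(y+M_q\xi Z_t)\dd t\Big|\leq\delta,\qquad\operatorname{dist}\big(m_\ba\xi_\ba Z_{t^*},\tfrac1q\Z\big)>2\delta .
\end{equation}
This event does not depend on $x$. By Lemma~\ref{lem:selector}, \eqref{eq:M} and \eqref{eq:delta},
\begin{equation}\label{eq:PG}
\P(G_q^c)\leq2\delta+5q|\cA_q|^q\delta\leq7\theta .
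\end{equation}
Define the \emph{phase}
\[
U_\ba(x,\xi)=m_\ba\big(\zeta(x)/\ell+\xi Z_{t^*}\big)\bmod1\ \in[0,1).
\]
By Lemma~\ref{lem:selector}(i), for every $x$ and every interval $J\subset[0,1)$,
\begin{equation}\label{eq:phase}
\big|\P(U_\ba(x,\xi_\ba)\in J)-|J|\big|\leq\delta .
\end{equation}
A point is \emph{deep} if its distance from the grid lines of the cells is at least $2\theta\ell/K$.

\begin{proposition}\label{prop:tracking}
On $G_q$ the following holds for all $x$, all regimes $\ba$ and $\xi\in\{\xi_\ba,2\xi_\ba\}$. If $z=x+\ell f_\ba(U_\ba(x,\xi))\be$ is deep, then
\[
\big|Y^{\xi\ell}_{1/2}(x)-\Phi_q(z)\big|\leq3\theta .
\]
\end{proposition}

\begin{proof}
Write $Y=Y^\kappa(x)$ with $\kappa=\xi\ell$. On $G_q$ we have $\kappa\|B\|\leq2\delta\ell$.

\textbf{Step 1: up to time $s_q$.} On $I_q^1$ the drift is parallel to $\be$. Hence $\zeta(Y_t)/\ell=y+\xi Z_t$ there, for some $y$ independent of $t$. By \eqref{eq:displacement}, $|y-\zeta(x)/\ell|\leq2\delta/(1+\Lambda_q)$. In \eqref{eq:shear}, the first term in the bracket has integral at most $\delta$ in absolute value along $Y$, by \eqref{eq:G}. The integral of the second is within $\delta$ of $f_\ba(m_\ba(y+\xi Z_{t^*}))$, and so within $3\delta$ of $f_\ba(U_\ba(x,\xi))$. Adding the drift on $[0,t_q]$ and the noise, we get
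\[
|Y_{s_q}-z|\leq\big(4\sqrt2+1+2\big)\delta\ell\leq9\delta\ell\leq\theta\ell/K .
\]
Thus $Y_{s_q}$ and $z$ lie in the same core. By \eqref{eq:core}, $|\Phi_q(Y_{s_q})-\Phi_q(z)|\leq2\theta$.

\textbf{Step 2: after time $s_q$.} The integral of $\|Dv(t)\|$ is at most $D_q$ on $I_q^2$, and at most $C_q$ on each of the $N_q$ subintervals of $I_q^3$. By \eqref{eq:gronwall}, on each of these intervals $Y$ deviates from the deterministic trajectory with the same starting point by at most
\[
4\delta\ell\,e^{C_q+D_q}=r_q5^{-N_q}\delta\,e^{C_q+D_q}.
\]
The deterministic flow on $I_q^2$ maps $Y_{s_q}$ to a point $E_Q(s,n)$ with $|n|\leq\frac12-\theta$. We can therefore apply Lemma~\ref{lem:snake}(iii), scaled by $r_q$; its smallness hypothesis follows from \eqref{eq:delta}. At time $t_{q-1}$, the solution is within $r_qC_q\delta e^{C_q+D_q}$ of the deterministic trajectory issued from $Y_{s_q}$. One more application of \eqref{eq:gronwall} yields
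\[
|Y_{1/2}-\Phi_q(Y_{s_q})|\leq2L_qC_qe^{C_q+D_q}\delta\leq\theta .\qedhere
\]
\end{proof}

Call $a$ \emph{safe for $x$} if all points $x+\ell(a+\frac y{10K})\be$, $y\in[0,1]$, are deep. These points then lie in one core. If $a_i$ is safe for $x$, then \eqref{eq:profile}, \eqref{eq:core} and Proposition~\ref{prop:tracking} give
\begin{equation}\label{eq:safe}
\big|Y_{1/2}^{\xi\ell}(x)-\Phi_q(x+\ell a_i\be)\big|\leq5\theta\qquad\text{on }G_q\cap\{U_\ba(x,\xi)\in\cU_i\}.
\end{equation}

\begin{lemma}\label{lem:steering}
Let $x\in\R^2$.
\begin{enumerate}
\item[(i)] For some $j\in\{0,1,2\}$, both $\frac j{3K}$ and $\frac j{3K}+\frac14$ are safe for $x$.
\item[(ii)] There is a tile $Q$ of level $q$ such that every point of $\gamma_Q$ is within $2\theta$ of $\Phi_q(x+\ell a\be)$, for some $a\in\cA_q$ which is safe for $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
The line $a\mapsto x+\ell a\be$ crosses each column of cells during a parameter interval of length $1/K$, in whose interior it meets at most one horizontal grid line. So it stays in one cell for an interval of length $\frac1{2K}$. Since $\frac12\geq\frac13+\frac1{10}+4\theta$, this interval contains a safe element of $\frac1{3K}\Z$. Safety is $1/K$-periodic in $a$, and $4$ divides $K$. This proves (i).

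For $a\in(0,4)$ the line meets tile boundaries at most twice. It therefore stays in one tile $Q$ for an interval of length $4/3$. During this interval it fully crosses at least $K$ consecutive columns, hence columns of every class. Now (ii) follows from \eqref{eq:core} and the sentence after it.
\end{proof}

For $a\in\cA_q$, let $\kappa_q(a)=\xi_\ba\ell$, where $\ba=(a,\dots,a)$.

\begin{lemma}\label{lem:colour-noisy}
For every $x\in\R^2$ and $a\in\cA_q$, with probability at least $1-100\theta$,
\begin{equation}\label{eq:colour-noisy}
\tn{\big(Y^{\kappa_q(a)}_{1/2}(x)\big)_1-x_1-\frac{2x_1}\ell-2a}\leq120\theta_0+9\theta .
\end{equation}
\end{lemma}

\begin{proof}
Let $U=U_\ba(x,\xi_\ba)$ and $z=x+\ell(a+\frac U{10K})\be$. The values of $U$ for which $z$ is not deep lie in two intervals of length $40\theta$, one for each coordinate. By \eqref{eq:PG} and \eqref{eq:phase}, with probability at least $1-100\theta$ the event $G_q$ occurs, $U\in\bigcup_i\cU_i$, and $z$ is deep. In this case Proposition~\ref{prop:tracking} applies to $z$. We conclude by \eqref{eq:colour}, using $\ell\leq\theta$ and $1/K\leq\theta$.
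\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Take $\theta_0=\eps/500$. Let $S(x_1,x_2)=(x_1,x_1+x_2)$ and $\bar v(t,x)=S^{-1}v(t,Sx)$. A path $X$ solves \eqref{eq:SDE} with drift $\bar v$ and noise $(W^{(1)},W^{(2)})$ exactly when $SX$ solves the equation of Section~\ref{sec:stab}. The map $S$ does not change the first coordinate, and $\zeta(Sx)=x_2$.

Call a path in $\R^2$ \emph{horizontal} if the oscillation of $x_1$ along it is at least $3/2$ and that of $x_2$ is at most $1/4$. Define \emph{vertical} paths by exchanging the coordinates. By Lemma~\ref{lem:paths}, every path $S^{-1}\gamma_Q$ is horizontal.

Let $P(x_1,x_2)=(x_2,x_1)$ and
\[
\tilde v(t,x)=-P\bar v(\tfrac12-t,Px),\qquad t\in[0,\tfrac12].
\]
This field is bounded, and smooth for $t<1/2$. Its flow therefore converges uniformly, as $t\to1/2$, to a continuous map $\Psi$. Since $\zeta(v)=0$ on $I_0^1$, \eqref{eq:displacement} gives
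\begin{equation}\label{eq:first}
\int_0^{1/2}\|\tilde v^{(1)}(t)\|\dd t\leq2\theta_0 .
\end{equation}

\begin{lemma}\label{lem:onto}
The map $\Psi$ sends every horizontal path onto $\T^2$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be horizontal and $y\in\R^2$. For each $q$, choose a tile $Q$ of level $q$ containing $SPy$. The path $\Gamma'=PS^{-1}\gamma_Q$ is vertical. By Lemma~\ref{lem:paths}, the flow of $\tilde v$ carries it at time $\frac12-s_q$ into the set $PS^{-1}Q$, which contains $y$. Hence $\Psi(\Gamma')$ lies within $C(\ell_q+s_q)$ of $y$, with $C$ independent of $q$.

Since $\frac32-\frac14>1$, we can translate $\Gamma'$ by an integer vector so that its $x_1$-range is interior to that of $\Gamma$, and the $x_2$-range of $\Gamma$ is interior to that of $\Gamma'$. The two paths then cross a common rectangle, one from left to right and the other from bottom to top. So they meet. Letting $q\to\infty$, we see that $y$ modulo $\Z^2$ belongs to the compact set $\Psi(\Gamma)\subset\T^2$.
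\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textbf{The drift.} On $[0,1/2]$ let $u$ be the field $\bar v$, acting on $(x_1,x_2)$. Divide $[1/2,1]$ into $d-1$ equal intervals. On the $i$-th one let $u$ be $\tilde v$, rescaled in time and acting on $(x_i,x_{i+1})$. Each piece vanishes at the endpoints of its time interval. By Lemma~\ref{lem:regularity}, $u$ is divergence-free and belongs to $C^\omega$.

Let $\Pi$ be the forward flow of $u$ from $1/2$ to $1$, a composition of $d-1$ copies of $\Psi$. If $\Gamma$ is horizontal, then
\begin{equation}\label{eq:onto}
\Pi\big(\Gamma\times\{(x_3,\dots,x_d)\}\big)=\T^d .
\end{equation}
Indeed, by Lemma~\ref{lem:onto} the first copy produces $\T^2\times\{(x_3,\dots,x_d)\}$. Each further copy maps every $x_i$-circle onto the whole $(x_i,x_{i+1})$-torus, because a circle run twice is a horizontal path.

There is also a nondecreasing function $\varpi$, with $\varpi(0^+)=0$, such that for every solution and every $p\in\T^d$,
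\begin{equation}\label{eq:late}
\dist(X_1^\kappa,\Pi(p))\leq\varpi\big(\dist(X^\kappa_{1/2},p)+\kappa\|W\|\big).
\end{equation}
To see this on one of the $d-1$ intervals, use \eqref{eq:gronwall} until a time $h$ before its end, use the boundedness of $u$ afterwards, and take $h$ small. Then compose the estimates.

\textbf{Prescribing the final position.} Let $W\in\bigcup_q\cW_q$, and let $q$ be so large that $W\in\cW_q$. Fix $x\in\T^d$, choose a lift, and write $x^*=S(x_1,x_2)$. Let $Q$ be the tile given by Lemma~\ref{lem:steering}(ii) for $x^*$.

Let $y_1,\dots,y_q\in\T^d$ be arbitrary. By \eqref{eq:onto}, each $y_i$ is the image under $\Pi$ of a point of $S^{-1}\gamma_Q\times\{(x_3,\dots,x_d)\}$. Choose a corresponding safe $a_i\in\cA_q$ by Lemma~\ref{lem:steering}(ii), and put $\ba=(a_1,\dots,a_q)$. This regime does not depend on $W$. For $\xi\in\{\xi_\ba,2\xi_\ba\}$ we have $\xi\ell_q\|W\|\leq\theta_q$ on $G_q$. Hence \eqref{eq:safe} and \eqref{eq:late} give
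\begin{equation}\label{eq:key}
\dist\big(X_1^{\xi\ell_q}(x),y_i\big)\leq\varpi(20\theta_q)\qquad\text{on }G_q\cap\{U_\ba(x^*,\xi)\in\cU_i\}.
\end{equation}
Note that the intensities $\xi\ell_q\leq2\theta_q$ tend to $0$.

\textbf{Proof of (a).} Take $y_1=\dots=y_q=y$ and $\kappa_q=\xi_\ba\ell_q$. By \eqref{eq:PG}, \eqref{eq:phase} and \eqref{eq:key}, $\dist(X_1^{\kappa_q}(x),y)\leq\varpi(20\theta_q)$ with probability at least $1-10\theta_q$. The Borel--Cantelli lemma concludes.

\textbf{Proof of (b).} For each $q$ choose points $y_1,\dots,y_q$, in such a way that their empirical measures converge weakly to $\mu$ as $q\to\infty$. Put $\kappa_q=\xi_\ba\ell_q$. The events $\{U_\ba(x^*,\xi_\ba)\in\cU_i\}$ are disjoint. By \eqref{eq:phase}, each has probability within $3\delta_q$ of $1/q$. Since $q\delta_q\to0$ and $\P(G_q)\to1$, \eqref{eq:key} shows that $Law(X_1^{\kappa_q}(x))$ converges to $\mu$.

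\textbf{Proof of (c).} By \eqref{eq:PG}, almost surely $G_q$ occurs for all large $q$. Fix such an outcome, let $x,y$ be arbitrary, and take $y_1=\dots=y_q=y$. The phases $U_\ba(x^*,\xi_\ba)$ and $U_\ba(x^*,2\xi_\ba)$ differ by $m_\ba\xi_\ba Z_{t_q^*}$ modulo $1$. By \eqref{eq:G}, they cannot both be within $\delta_q$ of $\frac1q\Z$. So \eqref{eq:key} applies to at least one of the two intensities.

\textbf{Proof of (d).} Let $(\kappa_{2n},\kappa_{2n+1})$ enumerate, in order of increasing $q$, the pairs
\[
\Big(\kappa_q\big(\tfrac j{3K_q}\big),\ \kappa_q\big(\tfrac j{3K_q}+\tfrac14\big)\Big),\qquad q\geq1,\quad j\in\{0,1,2\}.
\]
Fix $x$. By the Borel--Cantelli lemma, almost surely \eqref{eq:colour-noisy} holds at $x^*$ for both members of all but finitely many pairs. The two values of $2a$ differ by $1/2$. By \eqref{eq:first}, the first coordinate of a solution changes by at most $2\theta_0+2\kappa\|W\|$ during $[1/2,1]$. Hence, almost surely,
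\[
\liminf_{n\to\infty}\dist\big(X_1^{\kappa_{2n}}(x),X_1^{\kappa_{2n+1}}(x)\big)\geq\tfrac12-244\theta_0\geq\tfrac12-\eps .
\]

For each $q$, Lemma~\ref{lem:steering}(i) gives a pair whose two values of $a$ are safe for $x^*$. By \eqref{eq:safe} and \eqref{eq:late}, outside an event of probability at most $13\theta_q$, the two solutions at time $1$ are within $\varpi(20\theta_q)$ of two deterministic points. By compactness, these points converge along a subsequence to some $y$ and $y'$. The solutions then converge to $y$ and $y'$ almost surely, and $y\neq y'$ by the previous display.

Finally, the drift and the deterministic sequences depend on the noise only through $(\cW_q)_q$. Lemma~\ref{lem:uniform} therefore gives both the statement for a given $W$ and the last assertion of the theorem.
\end{proof}

\section{Non-selection by vanishing fractional diffusivity}\label{sec:PDE}

\begin{proof}[Proof of Corollary~\ref{cor:PDE}]
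As in Remark~\ref{rem:main}, we may assume that $C^\omega\subset C^\alpha$ for all $\alpha<1$. Let $\bar v$ be the field of Section~\ref{sec:proof}, built for the class of all stable processes, with $\theta_0$ to be chosen small. Define
\[
\bar u(t,x)=\bar v(\tfrac12-t,-x)\quad\text{for }t\leq\tfrac12,\qquad\bar u(t,x)=\bar v(t-\tfrac12,x)\quad\text{for }t\geq\tfrac12 .
\]
Let $X^\kappa$ be the stochastic flow on $[0,1/2]$ with drift $\bar v$ and $\beta$-stable noise. It is convenient to solve the equation in \eqref{eq:PDE} with the complex datum $\chi(x)=e^{2\pi ix_1}$, and to take real parts at the end.

The solution is the expectation of the datum composed with the inverse of the measure-preserving stochastic flow of $\bar u$, see~\cite[Thm.~2.2 and Rem.~2.3]{GGS}. The noise has stationary independent increments, and its law is invariant under time reversal and change of sign. Hence
\[
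\rho^\kappa_{1/2}(x)=\E\,\chi\big(-X^\kappa_{1/2}(-x)\big),\qquad\int_{\T^2}\rho_1^\kappa\,\bar\chi\dd x=\int_{\T^2}\rho^\kappa_{1/2}(x)\,\E\,\bar\chi\big(X^\kappa_{1/2}(x)\big)\dd x .
\]
Choose $a_q\in\cA_q$ with $4a_q\to\vartheta$, and put $\kappa_q=\kappa_q(a_q)$. Apply Lemma~\ref{lem:colour-noisy} at $Sx$ and at $-Sx$. Modulo $1$, and with probability tending to $1$ uniformly in $x$, the first coordinates of $X^{\kappa_q}_{1/2}(x)$ and $-X^{\kappa_q}_{1/2}(-x)$ are within $120\theta_0+9\theta_q$ of
\[
x_1+2x_1/\ell_q+2a_q\qquad\text{and}\qquad x_1+2x_1/\ell_q-2a_q,
\]
respectively. Therefore, with an absolute constant $C$,
\[
\limsup_{q\to\infty}\Big|\int_{\T^2}\rho_1^{\kappa_q}\bar\chi\dd x-e^{-2\pi i\vartheta}\Big|\leq C\theta_0 .
\]
Since $\|\rho_1^{\kappa_q}\|_{L^2}\leq1$, it follows that $\limsup_q\|\rho_1^{\kappa_q}-e^{-2\pi i\vartheta}\chi\|_{L^2}^2\leq2C\theta_0$. This is at most $\eps^2$ for $\theta_0$ small, and taking real parts proves the estimate.

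The solutions are uniformly bounded and equicontinuous in time with values in $H^{-2}$. Subsequences therefore converge, weakly in $L^2$ at every time, to solutions of the transport equation. The limits obtained for $\vartheta=0$ and $\vartheta=1/2$ differ at time $1$, because $\|2\cos(2\pi x_1)\|_{L^2}=\sqrt2>2\eps$.
\end{proof}

\end{document}
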